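\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pd}{\partial}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cor}[1]{\langle {#1} \rangle}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Log-Concavity in the Genus]
{Log-Concavity in the Genus for Hurwitz Numbers and the $n$-Point Functions}
\author{Claude}
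\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $g \geq 1$ the single Hurwitz numbers satisfy
$H_g(\mu)^2 > H_{g-1}(\mu) H_{g+1}(\mu)$ for all but finitely many partitions $\mu$.
This is derived from the log-concavity in the genus of the Witten-Kontsevich $n$-point functions,
which we prove without exceptions.
We also show that the $n$-point functions are Schur-convex.
\end{abstract}

\maketitle

\section{Introduction}

Many enumerative problems on surfaces produce one number for each genus,
and one can ask whether the resulting sequence is log-concave.
For the embeddings of a fixed graph this was conjectured by Gross, Robbins and Tucker \cite{GRT},
who proved it for bouquets of circles. The general conjecture was disproved by Mohar \cite{Moh}.
In this paper we study the corresponding question for the Hurwitz numbers $H_g(\mu)$.
They count connected genus $g$ covers of the sphere with profile $\mu$ over $\infty$
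and simple branching over a fixed set of other points.
When $\mu$ has one part, log-concavity follows from the closed formula in \cite{SSV}.
For general $\mu$ we know of no earlier result, and we have not seen the question stated in print.

By the ELSV formula \cite{ELSV}, Hurwitz numbers are Hodge integrals.
Their leading terms are the $n$-point functions
$$F_g(a_1, \dots, a_n) = \int_{\Mbar_{g,n}} \frac{1}{\prod_{i=1}^n (1-a_i\psi_i)}$$
of Witten and Kontsevich \cite{Wit, Kon}.
Inequalities among the coefficients of $F_g$ have been found recently.
Schmitt \cite{Sch} showed that they increase when the exponents are made more balanced,
Liu and Xu \cite{LX2} extended this to integrals with $\kappa$ and $\lambda$ classes,
and related Lorentzian polynomials are studied in \cite{Lor}.
These results come from the Hodge-Riemann relations on one moduli space,
so they do not compare different genera.
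Our main result makes such a comparison:

\begin{Theorem} \label{thm:Hurwitz}
For each $g \geq 1$, all but finitely many partitions $\mu$ satisfy
$$H_g(\mu)^2 > H_{g-1}(\mu) H_{g+1}(\mu).$$
\end{Theorem}

No bound on the number of parts of $\mu$ is assumed here.
For the $n$-point functions there are no exceptions:

\begin{Theorem} \label{thm:Genus}
For each $g \geq 1$ there is $\epsilon_g > 0$ such that for all $n \geq 1$ and all $a \in \bR_{>0}^n$,
$$1 + \max \Big( \frac{1}{g+n-1}, \epsilon_g \Big)
\leq \frac{F_g(a)^2}{F_{g-1}(a) F_{g+1}(a)} \leq 1 + \frac{1}{g}.$$
\end{Theorem}

We also determine how $F_g(a)$ varies when $a_1 + \cdots + a_n$ is fixed.
Although its coefficients are largest at balanced exponents,
the function itself is smallest at balanced arguments.

\begin{Theorem} \label{thm:Schur}
Let $g \geq 1$ and $n \geq 2$.
Then $(a_1 + \cdots + a_n) F_g(a)$ is a polynomial with nonnegative coefficients in
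$$a_1+a_2, \quad (a_1-a_2)^2, \quad a_3, \ \dots, \ a_n,$$
and $F_g$ is strictly Schur-convex on $\bR_{\geq 0}^n$.
The Hodge integral in the ELSV formula is strictly Schur-convex on
$\{a \in \bR_{\geq 0}^n : \sum a_i = d\}$ for all $d \geq d_0(g,n)$.
\end{Theorem}

The proofs of Theorems \ref{thm:Hurwitz} and \ref{thm:Genus} rest on a quadratic recursion
in which a set of marked points is cut into two.
For $F_g$ it is a well-known consequence of the KdV equation, see \cite{LX1}.
For Hodge integrals it comes from a theorem of Buryak \cite{Bur}.
We solve it in two ways.
The first solution expresses $F_g$ through the moments of a concave function on a polytope,
to which Borell's inequality \cite{Bor} applies.
It serves here only as a tool; another integral formula for $F_g$ was given by Okounkov \cite{Oko}.
The second solution uses the random trees and the additive coalescent of Pitman \cite{Pit}
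and Camarri and Pitman \cite{CP}, and it gives estimates that are uniform in $n$.
Random trees were used in a different way, for fixed $n$, by Okounkov and Pandharipande \cite{OP}.
Theorem \ref{thm:Schur} is proved independently, from the heat kernel of a Schr\"odinger operator.

For Hurwitz numbers our results fall short of a complete answer.
We expect that $H_g(\mu)^2 \geq H_{g-1}(\mu)H_{g+1}(\mu)$ for all $g$ and $\mu$, but we have not proved this.
The constant $\epsilon_g$ comes from a compactness argument,
so we have no explicit bound for the exceptional partitions.

\section{Hurwitz Numbers and the $n$-Point Functions}

This section fixes the notation and derives the recursion used in the next two sections.

\subsection{Linear Hodge integrals}

Let $I$ be a set with $n \geq 1$ elements and let $a = (a_i)_{i \in I}$ be positive numbers.
For $J \subset I$ write $a_J = \sum_{j \in J} a_j$, and similarly for other vectors. Set
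$$F_{g,I} = \int_{\Mbar_{g,n}} \frac{1}{\prod_{i \in I} (1-a_i\psi_i)}, \qquad
P_{g,I} = \int_{\Mbar_{g,n}} \frac{1 - \lambda_1 + \cdots + (-1)^g\lambda_g}{\prod_{i \in I} (1-a_i\psi_i)}.$$
In genus $0$ both are equal to $a_I^{n-3}$, and we take this as the definition when $n \leq 2$.
When $I$ is understood we write $F_g(a)$ and $P_g(a)$.
In the stable cases $F_g$ is a homogeneous polynomial of degree $3g-3+n$,
and it is the top degree part of $P_g$.
Its coefficients are nonnegative because the classes $\psi_i$ are nef.
For a partition $\mu$ of $d$ with $n$ parts, the ELSV formula is
\be \label{eqn:ELSV}
H_g(\mu) = \frac{(2g-2+n+d)!}{|\Aut(\mu)|} \prod_{i=1}^n \frac{\mu_i^{\mu_i}}{\mu_i!} \cdot P_g(\mu).
\ee

\subsection{The first flows}

Let
$$\cF = \sum_{g, n} \frac{\hbar^{2g}}{n!} \sum_{d_1, \dots, d_n}
\cor{\tau_{d_1} \cdots \tau_{d_n}}_g \, t_{d_1} \cdots t_{d_n},$$
and let $\cH$ be the same series with $1 - \lambda_1 + \cdots + (-1)^g \lambda_g$ inserted in each integral.
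Denote $\pd/\pd t_0$ by $\pd$ or by a prime.
By the Witten-Kontsevich theorem, $u = \cF''$ satisfies
\be \label{eqn:KdV}
\frac{\pd u}{\pd t_1} = uu' + \frac{\hbar^2}{12} u'''.
\ee
Put $S(z) = \frac{\sinh (z/2)}{z/2}$.
By Buryak's theorem \cite{Bur}, $w = S(\hbar \pd) \cH''$ satisfies the intermediate long wave equation
\be \label{eqn:ILW}
\frac{\pd w}{\pd t_1} = ww' + \sum_{k \geq 1} \frac{B_{2k}}{(2k)!} \hbar^{2k} \pd^{2k+1} w,
\ee
where the $B_{2k}$ are the Bernoulli numbers.

\subsection{The quadratic recursion}

Given a series $L(z, \hbar) = \sum_{k \geq 1} l_k z^{2k+1} \hbar^{2k}$,
consider the following equations for series $X_I \in \bR[[\hbar^2]]$:
\be \label{eqn:Rec}
\Big( n - 1 + \hbar \frac{\pd}{\pd \hbar} - L(a_I, \hbar) \Big) X_I
= \frac{a_I}{2} \sum_{J \sqcup K = I} X_J X_K.
\ee
Such sums always run over ordered pairs of nonempty sets.
We require $X_I|_{\hbar = 0} = 1$ when $n=1$.
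By induction on $n$ and on the power of $\hbar$ there is exactly one solution.

\begin{proposition} \label{prop:Rec}
For $L = z^3\hbar^2/12$ the solution is
$$X_I = a_I^2 \sum_{g \geq 0} \hbar^{2g} F_{g,I}.$$
For $l_k = B_{2k}/(2k)!$ the solution is
$$X_I = a_I^2 \, S(\hbar a_I) \sum_{g \geq 0} \hbar^{2g} P_{g,I}.$$
\end{proposition}

\begin{proof}
Apply $\prod_{i \in I} \big( \sum_{d} a_i^d \frac{\pd}{\pd t_d} \big)$ to (\ref{eqn:ILW}) and set $t=0$.
By the string equation each $\pd$ produces a factor $a_I$, so $w$ is sent to the second series $X_I$.
The term of $w$ that carries $\hbar^{2g+2k}$ and comes from genus $g$ has $2k+2$ insertions of $\tau_0$.
By the dilaton equation $\pd/\pd t_1$ multiplies it by $2g+2k+n$,
so $\pd/\pd t_1$ acts as $n + \hbar \, \pd/\pd \hbar$.
At $t=0$ we have $w=0$ and $w'=1$ for dimension reasons.
Hence $ww'$ is sent to $X_I + \sum_{J \sqcup K = I} a_K X_J X_K$.
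Symmetrizing in $J$ and $K$ gives (\ref{eqn:Rec}).
The first statement follows from (\ref{eqn:KdV}) in the same way.
\end{proof}

\section{Log-Concavity of the $n$-Point Functions}

Here we prove the two explicit bounds in Theorem \ref{thm:Genus}.

\subsection{A polytope and its facets}

Define
\begin{align*}
Z_I & = \Big\{ y \in \bR^I : y_I = 0, \quad y_J \leq \half a_J a_{I \setminus J} \text{ for all } J \subset I \Big\}, \\
V_I(y) & = \frac{a_I^3}{24} - \sum_{i \in I} \frac{y_i^2}{2a_i}.
\end{align*}
Then $Z_I$ is a convex polytope of dimension $n-1$ with $0$ in its relative interior.
It is a generalized permutohedron in the sense of \cite{Pos}.
Let $dy$ be the Lebesgue measure in any $n-1$ of the coordinates, or the unit mass if $n=1$.

\begin{lemma} \label{lem:Facet}
Let $I = J \sqcup K$. The substitution
$$y_j = y_j' + \half a_j a_K \quad (j \in J), \qquad y_k = y_k'' - \half a_k a_J \quad (k \in K)$$
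identifies the face $y_J = \half a_J a_K$ of $Z_I$ with $Z_J \times Z_K$.
On this face $V_I(y) = V_J(y') + V_K(y'')$.
Moreover, $V_I > 0$ on all of $Z_I$.
\end{lemma}

\begin{proof}
On the face we have $y'_J = y''_K = 0$.
Take $J_1 \subset J$ and $K_1 \subset K$, and put $\alpha = a_{J_1}$, $\beta = a_{K_1}$.
The inequality attached to $J_1 \cup K_1$ becomes
$$y'_{J_1} + y''_{K_1} \leq \half \alpha (a_J - \alpha) + \half \beta (a_K - \beta) + \beta (a_J - \alpha).$$
The cases $K_1 = \emptyset$ and $J_1 = J$ are the inequalities defining $Z_J$ and $Z_K$,
and these imply all the other cases. Next,
$$\sum_{i \in I} \frac{y_i^2}{2a_i}
= \sum_{j \in J} \frac{(y_j')^2}{2a_j} + \sum_{k \in K} \frac{(y_k'')^2}{2a_k} + \frac{a_Ja_Ka_I}{8},$$
while $a_I^3 = a_J^3 + a_K^3 + 3a_Ja_Ka_I$. This gives the formula for $V_I$.
For $n \geq 2$ the concave function $V_I$ attains its minimum on one of these faces,
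so positivity follows by induction on $n$.
\end{proof}

\subsection{The $n$-point functions as moments}

\begin{proposition} \label{prop:Moments}
For all $g \geq 0$,
\be \label{eqn:Moments}
a_I \prod_{i \in I} a_i \cdot F_{g,I} = \frac{1}{g!} \int_{Z_I} V_I(y)^g \, dy.
\ee
\end{proposition}

\begin{proof}
Call the right-hand side $M_{g,I}$, and put $M_{-1,I} = 0$.
We apply the divergence theorem to the vector field $\frac{1}{g!} V_I^g \cdot y$.
The field $y$ has divergence $n-1$, and
$$\sum_i y_i \frac{\pd V_I}{\pd y_i} = 2V_I - \frac{a_I^3}{12}.$$
By Lemma \ref{lem:Facet} the facets of $Z_I$ correspond to the decompositions $I = J \sqcup K$.
For such a facet use as coordinates $y_J$, all but one of the $y_j$ with $j \in J$,
and all but one of the $y_k$ with $k \in K$.
This change of coordinates preserves $dy$.
So the flux through the facet is $\half a_J a_K$ times the integral of
$(V_J+V_K)^g/g!$ over $Z_J \times Z_K$. Therefore
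$$(2g+n-1) M_{g,I} - \frac{a_I^3}{12} M_{g-1,I}
= \half \sum_{J \sqcup K = I} \, \sum_{g_1+g_2=g} a_J a_K M_{g_1,J} M_{g_2,K}.$$
For $n=1$ this holds directly.
It says that $a_I \prod_i a_i^{-1} \sum_g \hbar^{2g} M_{g,I}$ solves (\ref{eqn:Rec}) with $L = z^3\hbar^2/12$.
Now use Proposition \ref{prop:Rec}.
\end{proof}

\subsection{Moment inequalities}

Let $V$ be the random variable $V_I(y)$, where $y$ is uniformly distributed in $Z_I$.
By (\ref{eqn:Moments}),
\be \label{eqn:EV}
\frac{F_g(a)}{F_0(a)} = \frac{\bE V^g}{g!}.
\ee
The Cauchy-Schwarz inequality gives $(\bE V^g)^2 \leq \bE V^{g-1} \cdot \bE V^{g+1}$.
This is the upper bound in Theorem \ref{thm:Genus}.

Borell \cite{Bor} proved that if $f \geq 0$ is concave on a convex body in $\bR^m$, then
$(p+1) \cdots (p+m) \int f^p$ is a log-concave function of $p \geq 0$.
Taking $f = V_I$ and $m = n-1$, we find that $(g+n-1)! \, F_g(a)$ is log-concave in $g$. That is,
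\be \label{eqn:Borell}
\frac{F_g(a)^2}{F_{g-1}(a) F_{g+1}(a)} \geq 1 + \frac{1}{g+n-1}.
\ee
We record one more consequence of concavity.
The set $\{(y,s) : y \in Z_I, \ s \leq V_I(y)\}$ is convex, so by the Brunn-Minkowski inequality
\be \label{eqn:Tail}
s \mapsto \bP(V \geq s) \ \text{ is log-concave.}
\ee

\section{Log-Concavity of Hurwitz Numbers}

The bound (\ref{eqn:Borell}) tends to $1$ as $n \to \infty$,
and it is too weak to absorb the contribution of the classes $\lambda_i$.
We now obtain the constant $\epsilon_g$, and we estimate that contribution uniformly in $n$.

\subsection{Solution of the recursion by random trees}

By Cayley's formula, $\sum_T \prod_{i} a_i^{\deg_T(i)-1} = a_I^{n-2}$,
where $T$ runs over the trees with vertex set $I$.
Choose $T$ at random with probability proportional to its term in this sum,
and give its edges independent marks uniformly distributed in $[0,1]$.
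Let $\Pi_t$ be the partition of $I$ into the connected components of the forest
formed by the edges with marks at most $t$.
Up to a change of time this is the additive coalescent of \cite{Pit}.

\begin{proposition} \label{prop:Trees}
For any $L$, the solution of (\ref{eqn:Rec}) is $X_I = a_I^{n-1} Y_I$, where
$$Y_I(\hbar) = \bE \exp \int_0^1 \sum_{C \in \Pi_t} L(a_C, t\hbar) \frac{dt}{t}.$$
\end{proposition}

\begin{proof}
Put $G(\hbar) = \exp \int_0^1 L(a_I, t\hbar) \frac{dt}{t}$,
so that $\hbar \frac{\pd G}{\pd \hbar} = L(a_I, \hbar) G$.
If $n=1$, then $Y_I = G$ and we are done.

Let $n \geq 2$.
The edge with the largest mark is uniformly distributed among the $n-1$ edges,
and its mark $\tau$ has density $(n-1)\tau^{n-2}$.
Joining a tree on $J$ to a tree on $K$ by an edge $jk$ multiplies the product of their weights by $a_ja_k$.
So the removal of the edge with the largest mark produces the unordered pair $\{J,K\}$ with probability
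$$\frac{1}{n-1} \cdot \frac{a_J^{|J|-1} a_K^{|K|-1}}{a_I^{n-2}}.$$
Given this pair and $\tau$, the two remaining trees are independent random trees of the same kind,
with marks uniform in $[0,\tau]$.
For $t \geq \tau$ the partition $\Pi_t$ has one block. Hence
$$\frac{Y_I(\hbar)}{G(\hbar)} = \half \sum_{J \sqcup K = I} \frac{a_J^{|J|-1} a_K^{|K|-1}}{a_I^{n-2}}
\int_0^1 \tau^{n-2} \frac{Y_J(\tau\hbar) Y_K(\tau\hbar)}{G(\tau\hbar)} \, d\tau.$$
Applying $n-1+\hbar \frac{\pd}{\pd \hbar}$ to both sides gives (\ref{eqn:Rec}).
\end{proof}

Define random variables
$$W_k = \frac{B_{2k}}{(2k)!} \int_0^1 t^{2k-1} \sum_{C \in \Pi_t} a_C^{2k+1} \, dt,
\qquad W = W_1 = \frac{1}{12} \int_0^1 t \sum_{C \in \Pi_t} a_C^3 \, dt.$$
Propositions \ref{prop:Rec} and \ref{prop:Trees} give
\be \label{eqn:EW}
\frac{F_g}{F_0} = \frac{\bE W^g}{g!}, \qquad
\sum_{g \geq 0} \hbar^{2g} \frac{P_g}{F_0} = \frac{1}{S(\hbar a_I)} \, \bE \exp \sum_{k \geq 1} \hbar^{2k} W_k.
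\ee
By (\ref{eqn:EV}) the bounded random variables $V$ and $W$ have the same moments,
hence the same distribution.

\subsection{The size of $W$}

In this subsection and the next we assume $a_I = 1$, and we put $\theta = (\sum_i a_i^2)^{1/2} \leq 1$.
A {\em random vertex} is an element of $I$ which is equal to $i$ with probability $a_i$,
independently of everything else.
Let $D$ be the distance in $T$ between two random vertices.

\begin{lemma} \label{lem:Distance}
There is an absolute constant $c_1$ such that
$$\bE \frac{1}{D+2} \leq \frac{3\theta}{2}, \qquad \bE D^2 \leq \frac{c_1}{\theta^2}.$$
\end{lemma}

\begin{proof}
Let $N$ be the first index at which a sequence of random vertices repeats an earlier value.
Then $D+2$ has the distribution of $N$, as shown in \cite{CP}. We recall why.
Contract a given path $v_0, \dots, v_k$ to one vertex and apply Cayley's formula.
This shows that the two random vertices are $v_0$ and $v_k$, and are joined in $T$ by this path, with probability
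$$a_{v_0} \cdots a_{v_k} (a_{v_0} + \cdots + a_{v_k}).$$
The sum of these numbers over distinct $v_0, \dots, v_k$ is $\bP(N = k+2)$.

We have $\bP(N \leq k) \leq \binom{k}{2} \theta^2$. Using this for $k \leq 1/\theta$ gives
$$\bE \frac{1}{N} = \sum_{k \geq 1} \frac{\bP(N \leq k)}{k(k+1)} \leq \frac{\theta}{2} + \theta.$$
Next, $\bP(N > k) = k! \, e_k(a)$, where $e_k$ is the elementary symmetric function. So
$$\bE \frac{N(N+1)}{2} = \sum_{k \geq 0} (k+1)! \, e_k(a)
= \int_0^\infty s \prod_{i} (1+a_is) e^{-a_is} \, ds.$$
Since $x - \log(1+x) \geq \frac{x^2}{2(1+x)}$ for $x \geq 0$, and since $a_i \leq \theta$,
the product is at most $\exp \big( - \frac{\theta^2s^2}{2(1+\theta s)} \big)$.
Hence the integral is at most a constant times $\theta^{-2}$.
\end{proof}

\begin{proposition} \label{prop:Size}
There are absolute constants $c_2, c_3 > 0$ such that
$$\bP(W \leq s) \leq \frac{c_2 s^2}{\theta^2} \quad \text{for all } s>0, \qquad
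c_3 \theta \leq \bE W \leq \frac{\theta}{8}.$$
\end{proposition}

\begin{proof}
Two random vertices lie in the same block of $\Pi_t$ with probability $\bE \sum_C a_C^2 = \bE \, t^D$.
Since $a_C^3 \leq a_C^2$,
$$\bE W \leq \frac{1}{12} \bE \int_0^1 t^{D+1} dt = \frac{1}{12} \bE \frac{1}{D+2} \leq \frac{\theta}{8}.$$

Now let $0 < \tau \leq \half$ and put $x = \sum_{C \in \Pi_{1-\tau}} a_C^2$.
The sum $\sum_{C \in \Pi_t} a_C^3$ increases with $t$.
At $t = 1-\tau$ it is at least $x^2$, by the Cauchy-Schwarz inequality.
Hence $W \geq \tau x^2/24$, and $W \leq \tau/864$ implies $x \leq 1/6$.

Suppose that $x \leq 1/6$. Then, given the marked tree,
three random vertices lie in three different blocks of $\Pi_{1-\tau}$ with probability at least $1-3x \geq \half$.
In that event at least two edges of the subtree that they span have marks greater than $1-\tau$.
The number of edges of this subtree is at most the sum of two distances, each distributed as $D$.
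It follows that
$$\half \, \bP(x \leq 1/6) \leq \frac{\tau^2}{2} \cdot 4 \, \bE D^2 \leq \frac{2c_1\tau^2}{\theta^2}.$$
This proves the first inequality for $s \leq 1/1728$.
Because $\theta \leq 1$, it holds for all $s$ after increasing $c_2$.
Finally, for $s = \theta/\sqrt{2c_2}$ we get $\bP(W > s) \geq \half$, so $\bE W \geq s/2$.
\end{proof}

\subsection{The uniform gap}

We use the sign change argument of Karlin, Proschan and Barlow \cite{KPB}.
The quotient in Theorem \ref{thm:Genus} is unchanged when $a$ is rescaled, so $a_I = 1$ is no restriction.
Put $h(s) = \bP(W \geq s \, \bE W)$, and
$$m_0 = 1, \qquad m_k = \frac{1}{(k-1)!} \int_0^\infty s^{k-1} h(s) \, ds
= \frac{\bE W^k}{k! \, (\bE W)^k} \quad (k \geq 1).$$
By (\ref{eqn:EW}) the quotient is equal to $m_g^2/(m_{g-1}m_{g+1})$.
The function $h$ is nonincreasing, and it is log-concave by (\ref{eqn:Tail}).
Proposition \ref{prop:Size} gives
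\be \label{eqn:Flat}
0 \leq 1 - h(s) \leq c_2 s^2.
\ee
We have $h(0) = 1$, and $h(3) \leq 1/3$ by Markov's inequality.
So log-concavity gives $h(s) \leq 3^{-s/3}$ for $s \geq 3$.

Suppose that no $\epsilon_g$ exists.
By (\ref{eqn:Borell}) there is then a sequence of pairs $(n,a)$ along which the quotient tends to $1$.
By Helly's theorem a subsequence of the functions $h$ converges pointwise.
We denote the limit again by $h$, and its numbers by $m_k$.
It is log-concave and satisfies (\ref{eqn:Flat}),
and dominated convergence gives $m_g^2 = m_{g-1}m_{g+1}$.
Thus there are $\alpha, \beta > 0$ with $m_k = \alpha \beta^{-k}$ for $k = g-1, g, g+1$.
Put $f(s) = h(s) - \alpha e^{-\beta s}$. Then
\be \label{eqn:Orth}
\int_0^\infty s^{k-1} f(s) \, ds = 0 \qquad \text{for } k \in \{g-1, g, g+1\}, \ k \geq 1.
\ee
Since $\log h(s) + \beta s$ is concave, the set $\{s > 0 : f(s) > 0\}$ is an interval, possibly empty.
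So there is a nonzero polynomial $q$ of degree at most $2$ such that $qf \geq 0$ on $(0, \infty)$.

If $g \geq 2$, then $\int s^{g-2} q f = 0$ by (\ref{eqn:Orth}).
If $g=1$, then $\alpha = 1$ and $\log h(s) + \beta s$ tends to $0$ as $s \to 0$.
In this case the interval is empty or begins at $0$.
So $q$ can be taken of degree at most $1$, and $\int qf = 0$ by (\ref{eqn:Orth}).
In both cases $h(s) = \alpha e^{-\beta s}$ almost everywhere, which contradicts (\ref{eqn:Flat}).
Theorem \ref{thm:Genus} is now proved.

\subsection{The contribution of the Hodge classes}

\begin{proposition} \label{prop:Hodge}
For each $g \geq 0$ there is a constant $C_g$ such that for every partition $\mu$,
$$\Big| \frac{P_g(\mu)}{F_g(\mu)} - 1 \Big| \leq C_g \Big( \sum_i \mu_i^2 \Big)^{-1/2}.$$
\end{proposition}

\begin{proof}
Take $a = \mu$ and $d = a_I$.
Since $|B_{2k}|/(2k)! \leq 1/12$, we have $|W_k| \leq d^{2k-2} W$.
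Consider the coefficient of $\hbar^{2g}$ in $S(\hbar d)^{-1} \exp \sum_k \hbar^{2k} W_k$.
It is the sum of $W^g/g!$ and finitely many other terms.
Each of these is bounded by $d^{2j} W^{g-j}$, for some $1 \leq j \leq g$, times a constant depending only on $g$.
Also,
$$\bE W^g \geq \bE W^{g-j} \cdot \bE W^j \geq \bE W^{g-j} \cdot (\bE W)^j.$$
So by (\ref{eqn:EW}), $|P_g/F_g - 1|$ is at most a constant times $\sum_{j=1}^g (d^2/\bE W)^j$.
The variable $W$ is homogeneous of degree $3$ in $a$.
Hence Proposition \ref{prop:Size} gives $\bE W \geq c_3 d^2 (\sum_i \mu_i^2)^{1/2}$.
The claim follows because $\sum_i \mu_i^2 \geq 1$.
\end{proof}

Now let $\mu$ be a partition of $d$ with $n$ parts, and put $b = 2g-2+n+d$. By (\ref{eqn:ELSV}),
$$\frac{H_g(\mu)^2}{H_{g-1}(\mu) H_{g+1}(\mu)}
= \frac{b(b-1)}{(b+1)(b+2)} \cdot \frac{P_g(\mu)^2}{P_{g-1}(\mu) P_{g+1}(\mu)}.$$
Here $b \geq d$ and $\sum_i \mu_i^2 \geq d$.
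By Proposition \ref{prop:Hodge} the denominators are positive for large $d$.
Together with Theorem \ref{thm:Genus}, it also shows that the right-hand side is at least
$1 + \epsilon_g - O(d^{-1/2})$, where the implied constant depends only on $g$.
This exceeds $1$ once $d$ is large enough in terms of $g$, which proves Theorem \ref{thm:Hurwitz}.

\section{Schur-Convexity of the $n$-Point Functions}

The proof of Theorem \ref{thm:Schur} uses the whole KdV hierarchy. From now on $\hbar = 1$.

\subsection{The Gelfand-Dickey polynomials}

Let $\cA = \bQ[u, u', u'', \dots]$.
Define $r_0 = 1$, and define $r_k \in \cA$ without constant term for $k \geq 1$ by
\be \label{eqn:Lenard}
(2k+1) r_{k+1}' = \frac{1}{4} r_k''' + 2u r_k' + u' r_k.
\ee
The Witten-Kontsevich theorem states that for $u = \cF''$,
\be \label{eqn:WK}
\frac{\pd^2 \cF}{\pd t_0 \pd t_k} = r_{k+1}.
\ee
It is classical that the $r_k$ are the diagonal heat kernel coefficients of $\half \pd^2 + u$,
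see \cite{MvM, Ili}. This means the following.
Put $u(\xi) = \sum_m u^{(m)} \xi^m/m!$, and let $\Theta \in 1 + z \cA[[z, \xi]]$ be the unique solution of
$$\Big( z \frac{\pd}{\pd z} + \xi \frac{\pd}{\pd \xi} \Big) \Theta
= z \Big( \half \frac{\pd^2}{\pd \xi^2} + u(\xi) \Big) \Theta.$$
Then $\Theta(z, 0)$ is equal to $R(z) := \sum_{k \geq 0} r_k z^k$.
The next lemma is an algebraic form of the cumulant expansion of the Feynman-Kac formula.

\begin{lemma} \label{lem:Heat}
We have $R(z) = \exp \sum_{k \geq 1} \gamma_k z^k$, where each $\gamma_k \in \cA$ has nonnegative coefficients.
Moreover, $\gamma_1 = u$ and $\gamma_2 = u''/12$.
\end{lemma}

\begin{proof}
The series $\Gamma = \log \Theta = \sum_{k \geq 1, m \geq 0} \Gamma_{k,m} z^k \xi^m$ satisfies
$$\Big( z \frac{\pd}{\pd z} + \xi \frac{\pd}{\pd \xi} \Big) \Gamma
= z \Big( \half \frac{\pd^2 \Gamma}{\pd \xi^2} + \half \Big( \frac{\pd \Gamma}{\pd \xi} \Big)^2 + u(\xi) \Big).$$
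By induction on $k$, every $\Gamma_{k,m}$ has nonnegative coefficients.
The first values are $\Gamma_{1,m} = u^{(m)}/(m+1)!$ and $\Gamma_{2,0} = \half \Gamma_{1,2}$.
Take $\gamma_k = \Gamma_{k,0}$.
\end{proof}

\subsection{A Wronskian identity}

Define the symmetric series
$$\Phi = \sum_{j,k \geq 0} \Phi_{j,k} \, a_1^k a_2^j, \qquad
\Phi_{j,k} = \frac{\pd^3 \cF}{\pd t_0 \pd t_j \pd t_k}.$$

\begin{proposition} \label{prop:Wronski}
With primes denoting $\pd/\pd t_0$,
$$(a_1-a_2) \Phi + 2a_1a_2 \Big( \frac{\pd}{\pd a_2} - \frac{\pd}{\pd a_1} \Big) \Phi
= R'(a_1) R(a_2) - R(a_1) R'(a_2).$$
\end{proposition}

\begin{proof}
This is a transform of the standard evolution equation for the resolvent \cite{Dic}, whose proof we recall.
Put $\rho_k = (2k-1)!! \, r_k$, and
$$\cR = \sum_{k \geq 0} \rho_k \zeta^{-k}, \qquad Q_j = \sum_{i=0}^j \rho_i \zeta^{j-i}.$$
By (\ref{eqn:Lenard}), the operator $\frac{1}{4} \pd^3 + (2u - \zeta) \pd + u'$
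annihilates $\cR$ and sends $Q_j$ to $\rho_{j+1}'$.
It follows that
$$\frac{1}{4} \cR \cR'' - \frac{1}{8} (\cR')^2 + \Big( u - \frac{\zeta}{2} \Big) \cR^2$$
has derivative zero in $\cA((\zeta^{-1}))$, so its coefficients are rational numbers.
Apply to it the derivation $D_j$ of $\cA$ that commutes with $\pd$ and sends $u$ to $\rho_{j+1}'$.
We obtain $\cL(D_j \cR) = - \rho_{j+1}' \cR^2$, where
$$\cL(X) = \frac{1}{4} (X \cR'' - X' \cR' + X'' \cR) + (2u - \zeta) \cR X.$$
On the other hand, direct substitution gives
\begin{align*}
\cL(Q_j \cR' - Q_j' \cR)
& = Q_j \cR \Big( \frac{1}{4} \cR''' + (2u-\zeta) \cR' \Big) - \cR^2 \Big( \frac{1}{4} Q_j''' + (2u-\zeta) Q_j' \Big) \\
& = - \rho_{j+1}' \cR^2.
\end{align*}
By considering the highest power of $\zeta$ one sees that $\cL$ is injective.
Hence $D_j \cR = Q_j \cR' - Q_j' \cR$.
By (\ref{eqn:WK}), $D_j$ acts as $(2j+1)!! \, \pd/\pd t_j$. So the coefficient of $\zeta^{-k-1}$ gives
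$$(2j+1)!! \, (2k+1)!! \, \Phi_{j,k} = \sum_{i=0}^j (\rho_i \rho_{j+k+1-i}' - \rho_i' \rho_{j+k+1-i}).$$
Subtract the case $(j,k) = (i-1,l)$ from the case $(j,k) = (i,l-1)$. The result is
$$(2i+1) \Phi_{i,l-1} - (2l+1) \Phi_{i-1,l} = r_i r_l' - r_i' r_l.$$
If terms with a negative index are read as zero, this also holds for $i=0$ or $l=0$, by (\ref{eqn:WK}).
Multiply by $a_1^l a_2^i$ and sum over $i, l \geq 0$.
\end{proof}

\subsection{Change of variables}

We regard symmetric series in $a_1, a_2$ as series in
$$\sigma = a_1 + a_2, \qquad \delta = (a_1-a_2)^2.$$
Divide the identity of Proposition \ref{prop:Wronski} by $a_1 - a_2$ and use Lemma \ref{lem:Heat}.
We get $\Phi - 2(\sigma^2 - \delta) \frac{\pd \Phi}{\pd \delta} = \phi$, where
\be \label{eqn:phi}
\phi(\sigma, \delta) = \exp \Big( \sum_{k \geq 1} \gamma_k (a_1^k + a_2^k) \Big)
\cdot \sum_{k \geq 1} \gamma_k' \frac{a_1^k - a_2^k}{a_1 - a_2}.
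\ee
The operator applied to $\Phi$ multiplies $\sigma^p (\sigma^2 - \delta)^m$ by $2m+1$. Therefore
\be \label{eqn:Average}
\Phi(\sigma, \delta) = \int_0^1 \phi \big( \sigma, (1-v^2) \sigma^2 + v^2 \delta \big) \, dv.
\ee
Now
\begin{align*}
a_1^k + a_2^k & = 2^{1-k} \sum_m \binom{k}{2m} \sigma^{k-2m} \delta^m, \\
\frac{a_1^k - a_2^k}{a_1 - a_2} & = 2^{1-k} \sum_m \binom{k}{2m+1} \sigma^{k-2m-1} \delta^m.
\end{align*}
The series $u = \cF''$ and its derivatives have nonnegative coefficients in $t_0, t_1, \dots$.
By Lemma \ref{lem:Heat} so do $\gamma_k$ and $\gamma_k'$.
It follows from (\ref{eqn:phi}) and (\ref{eqn:Average}) that $\Phi$ has nonnegative coefficients
as a series in $\sigma, \delta, t_0, t_1, \dots$.

Let $I = \{1, \dots, n\}$.
Apply $\prod_{i=3}^n \big( \sum_d a_i^d \frac{\pd}{\pd t_d} \big)$ to $\Phi$ and set $t=0$.
By the string equation the result is $\sum_g a_I F_g(a)$.
The terms with different $g$ have different degrees in $a$.
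This proves the first assertion of Theorem \ref{thm:Schur}.

\subsection{Strictness}

Let $g \geq 1$. We claim that $\pd F_g/\pd \delta > 0$ on $\bR_{\geq 0}^n \setminus \{0\}$.
The factor $a_I$ does not involve $\delta$, and $a_IF_g$ has nonnegative coefficients.
So at each such point it is enough to find one positive term of $\pd (a_I F_g)/\pd \delta$.

Suppose that $\sigma > 0$.
By the string equation and (\ref{eqn:Moments}), the terms of $a_I F_g$ without $a_3, \dots, a_n$ add up to
$$\frac{\sigma^{n-2}}{g!} \int_0^1 \Big( \frac{\sigma^3}{24} - \frac{\sigma (\sigma^2 - \delta) v^2}{32} \Big)^g dv,$$
and the derivative of this at $\delta = 0$ is positive.

Suppose that $\sigma = 0$. Then $J = \{3, \dots, n\}$ is nonempty and $a_J > 0$.
The term $\gamma_1' \gamma_2 (a_1^2 + a_2^2)$ of $\phi$ contributes $u'u''/72$ to the coefficient of $\delta$ in $\Phi$,
and $u'$ has constant term $1$.
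Hence $\pd (a_I F_g)/\pd \delta \geq a_J^4 F_{g-1,J}/72$.
This is positive, since $a_J^4 F_{g-1,J}$ has nonnegative coefficients and contains a pure power of each $a_j$.
The claim is proved.

A symmetric function that increases strictly with $|a_1 - a_2|$,
when $a_1+a_2$ and the other variables are fixed, is strictly Schur-convex \cite{MOA}.
So $F_g$ is strictly Schur-convex.
Finally, $\pd P_g/\pd \delta$ is the sum of the homogeneous polynomial $\pd F_g/\pd \delta$ and terms of lower degree.
By the claim and the compactness of the simplex, it is positive on $\bR_{\geq 0}^n$ wherever $a_I$ is large enough.
This finishes the proof of Theorem \ref{thm:Schur}.

\begin{remark}
Unlike the inequalities of \cite{LX2}, Theorem \ref{thm:Schur} does not survive the insertion of arbitrary Hodge classes.
For $g \geq 2$ the class $\lambda_{g-1}^3$ is a positive multiple of the class of a point of $\Mbar_g$.
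A computation on the square of a fixed curve then shows that
$$\int_{\Mbar_{g,2}} \frac{\lambda_{g-1}^3}{(1-a_1\psi_1)(1-a_2\psi_2)}$$
is a positive multiple of $a_1^2 + (2g-1) a_1a_2 + a_2^2$, which is Schur-concave.
\end{remark}

\end{document}
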